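\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ce}{\mathbb C_\eta}
\newcommand{\ka}{\kappa}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bs}[1]{\mathbf{#1}}

\title{A short proof of the basic trigonometric identity in the
`complex Hermitian' Cayley--Klein--Dickson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ortega and Santander condensed the trigonometry of the twenty seven `complex
Hermitian' Cayley--Klein--Dickson planes into one group identity, which links
the sides, angles, lateral phases and angular phases of a triangle. We give a
proof that takes less than a page and is the same for all these spaces. The
factors of the identity are the changes of frame met in one walk round the
triangle. The walk closes because a motion fixing a flag is a scalar on one
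basis vector, and two generators pass this scalar on to the other two.

We also obtain 1) the point and line loop equations, now as consequences of the
identity, 2) a construction of the twelve elements from a bare geodesic
triangle, and 3) the sine, cosine and dual cosine laws.
\end{abstract}

\section{Introduction}

In \cite{HOS}, Herranz, Ortega and Santander derived the trigonometry of the
nine real Cayley--Klein planes from a single equation in the group of motions.
Ortega and Santander \cite{OS} then did the same for the Cayley--Klein--Dickson
(CKD) planes of `complex Hermitian' type. This family has three real labels:
$\eta$ selects complex, dual or split complex coordinates, $\ka_1$ fixes the
curvature and $\ka_2$ the signature. The signs of the labels give twenty seven
geometries, among them $\mathbb CP^2$ and $\mathbb CH^2$.

A triangle in these spaces has sides $a,b,c$, angles $A,B,C$, lateral phases
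$\phi_a,\phi_b,\phi_c$ and angular phases $\Phi_A,\Phi_B,\Phi_C$. The main
theorem of \cite{OS} (Theorem 1 there) is the \emph{basic trigonometric identity}
\begin{equation}\label{basic}
e^{-aP}e^{-\phi_aT}\,e^{CJ}e^{\Phi_CI}\,e^{bP}e^{\phi_bT}\,
e^{-AJ}e^{-\Phi_AI}\,e^{cP}e^{\phi_cT}\,e^{BJ}e^{\Phi_BI}=1,
\end{equation}
where $P,T$ generate the translations along a fixed geodesic and $J,I$ the
rotations about a fixed point on it.

Our aim is a simpler proof of (\ref{basic}). It has three features.
\emph{First}, it reaches the identity directly, with no auxiliary loop
equations and no substitution of one generator into another. \emph{Second}, the
only matrix entries it needs are those in $Pe_0=e_1$ and $Je_1=e_2$. These
contain no label, so degenerate spaces and degenerate triangles need no separate
treatment. \emph{Third}, it proves the rigidity statement that closes the loop,
which \cite{OS} only asserts.

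Earlier work is reviewed in Section 2, and the spaces are described in
Section 3. The whole proof is in Sections 4.1 and 4.2, and it quotes no result
from the literature. The remainder is not needed for it. Section 4.3 recovers
the loop equations, Section 5 examines the hypotheses, and Section 6 reads off
the trigonometric laws.

\section{A review of earlier derivations}

The trigonometric laws of $\mathbb CP^2$ and $\mathbb CH^2$ go back to Blaschke
and Terheggen \cite{BT}, Hsiang \cite{Hsiang} and Brehm \cite{Brehm}, among
others; see the survey \cite{ET}. The only proof of (\ref{basic}) for the CKD
family known to us is that of \cite[Section 5]{OS}, modelled on \cite{HOS}.

That proof starts from compatibility conditions between twelve generators, two
for each side and two for each vertex, and has three stages. Cyclic substitution
shows that certain products of six exponentials commute with some of the
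generators. A second chain of substitutions, with the assertion that a
centralizer is trivial, gives a \emph{point loop equation}. Finally eight
generators are expanded as conjugates of the other four, and (\ref{basic})
emerges from the loop equation after cancellation.

The principle we use instead is classical: the changes of frame round a closed
figure multiply to the identity. It is the loop closure equation of Denavit and
Hartenberg \cite{DH}, and Buser derives plane hyperbolic trigonometry from a
product of this kind \cite[Chapter 2]{Buser}. The closest arguments we know
concern right-angled hexagons. They are due to Tan, Wong and Zhang \cite{TWZ} in
real hyperbolic space, and to Ma and Xie \cite{MX} in $\mathbb CH^2$. These
authors compose six side isometries, show that the product fixes an initial
configuration and so is trivial, and convert this into an identity between
standard matrices. In \cite{MX} it holds up to a cube root of unity, as it does
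below.

Those papers work with a positive definite metric and do not treat
(\ref{basic}). What we add is a form of the closing argument that uses no metric
at all, and so covers the whole family. Since frames are multiplied on the
right, the standard matrices appear from the start and no conversion is needed.

\section{The family of `complex Hermitian' spaces and their flags}

We follow the conventions of \cite{OS}. Let $\Ce=\R[i]$ with $i^2=-\eta$, and
let $e_0,e_1,e_2$ be the standard basis of $\Ce^3$. The labelled cosine $C_\ka$
and sine $S_\ka$ solve $f''=-\ka f$ with initial data $(1,0)$ and $(0,1)$. Thus
$e^{ix}=C_\eta(x)+iS_\eta(x)$.

The group $G={}_\eta SU_{\ka_1,\ka_2}(3)$ is generated by the exponentials of
the matrices
\begin{equation}\label{alg}
\begin{pmatrix}
it_0&-\ka_1\bar p&-\ka_1\ka_2\bar q\\
p&it_1&-\ka_2\bar w\\
q&w&it_2
\end{pmatrix},
\qquad p,q,w\in\Ce,\quad t_j\in\R,\quad t_0+t_1+t_2=0.
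\end{equation}
Its elements have determinant $1$. The matrices with $p=q=0$ generate a subgroup
$H$, and the CKD plane is $G/H$, with origin $O$. An element fixing $O$
multiplies $e_0$ by a scalar. The same is true if points are taken to be rays in
$\Ce^3$, and Section 4 applies to either model.

The fiducial generators are
\[
P=\begin{pmatrix}0&-\ka_1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&0\\0&0&-\ka_2\\0&1&0\end{pmatrix},\qquad
\begin{aligned}
T&=\tfrac i3\diag(-1,-1,2),\\[2pt]
I&=\tfrac i3\diag(-2,1,1).
\end{aligned}
\]
For all values of the labels,
\begin{equation}\label{facts}
[P,T]=[J,I]=0,\qquad Pe_0=e_1,\qquad Je_1=e_2 .
\end{equation}
The \emph{complete translations} and \emph{complete rotations} are
\[
L(x,\phi)=e^{xP}e^{\phi T},\qquad R(X,\Phi)=e^{XJ}e^{\Phi I}.
\]
The former commute with $P,T$. The latter commute with $J,I$ and fix $O$.

The group acts on points by motions and on generators by conjugation. A
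\emph{side} is an image $(P',T')$ of the pair $(P,T)$, and a \emph{vertex} is an
image $(O',J',I')$ of the triple $(O,J,I)$. A side and a vertex form a
\emph{flag} if one element $F\in G$ produces both, and $F$ is then a
\emph{frame} of the flag. These are the flags of \cite{OS}: a point $O'$, the
oriented geodesic $e^{tP'}O'$, its `complex' line, and the line-geodesic swept
out when $e^{tJ'}$ turns this line about $O'$.

Finally we record the scalars with $\lambda^3=1$. For dual and split complex
numbers ($\eta\le0$) there is only $\lambda=1$. For $\eta>0$ they are the three
powers of the scalar matrix $e^{2\pi I/\sqrt\eta}$, and they act trivially on
the space.

\section{The closing of a triangular loop}

Consider sides $\bs a,\bs b,\bs c$ and vertices $\bs A,\bs B,\bs C$, where
$\bs a=(P_a,T_a)$, $\bs A=(O_A,J_A,I_A)$ and so on. Given twelve real numbers,
put
\[
\tau_a=e^{aP_a}e^{\phi_aT_a},\qquad \rho_A=e^{AJ_A}e^{\Phi_AI_A},
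\]
and similarly for the other letters. These data form a \emph{triangle loop} if
$(\bs a,\bs C)$ is a flag and
\begin{equation}\label{compat}
\begin{aligned}
\rho_C\,\bs a&=\bs b,&\qquad \rho_A^{-1}\,\bs b&=\bs c,&\qquad
\rho_B\,\bs c&=\bs a,\\
\tau_b\,\bs C&=\bs A,& \tau_c\,\bs A&=\bs B,& \tau_a^{-1}\,\bs B&=\bs C.
\end{aligned}
\end{equation}
This is the definition in \cite[Section 5]{OS}. On generators, (\ref{compat})
gives the compatibility conditions (5.3) of that paper. On points, it says that
the translation along a side takes one end to the other. The inverses appear
because the side $a$ runs from $O_C$ to $O_B$ and the angle $A$ is external. We
abbreviate $L_a=L(a,\phi_a)$, $R_A=R(A,\Phi_A)$, and so on.

\subsection{Two properties of frames}

\noindent\textbf{Lemma 1.} \emph{Two frames of the same flag differ by a scalar
$\lambda$ with $\lambda^3=1$.}

\medskip
\noindent\emph{Proof.} If $F$ and $FU$ are the frames, then $U$ fixes $O$ and
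commutes with $P$ and $J$. Hence $Ue_0=\lambda e_0$ for some $\lambda$, and by
(\ref{facts})
\[
Ue_1=PUe_0=\lambda e_1,\qquad Ue_2=JUe_1=\lambda e_2 .
\]
So $U=\lambda$, and $\lambda^3=\det U=1$. \hfill$\square$

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $F$ be a frame of the flag $(\bs s,\bs V)$.
Let $\tau$ be the complete translation along $\bs s$ with parameters $(x,\phi)$,
and $\rho$ the complete rotation about $\bs V$ with parameters $(X,\Phi)$. Then
$\tau F=FL(x,\phi)$ is a frame of $(\bs s,\tau\bs V)$, and $\rho F=FR(X,\Phi)$
is a frame of $(\rho\,\bs s,\bs V)$.}

\medskip
\noindent\emph{Proof.} The generators of the flag are the conjugates of
$P,T,J,I$ by $F$, so $\tau=FLF^{-1}$ and $\rho=FRF^{-1}$. The motion $\tau$
fixes $\bs s$, and $\rho$ fixes $\bs V$. \hfill$\square$

\subsection{The basic trigonometric identity}

Take a frame $F_0$ of $(\bs a,\bs C)$ and walk round the triangle, changing the
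side and the vertex in turn. By (\ref{compat}) and Lemma 2, each step multiplies
the frame on the right by the matrix written over its arrow:
\begin{equation}\label{walk}
\begin{aligned}
(\bs a,\bs C)&\xrightarrow{\ R_C\ }(\bs b,\bs C)
\xrightarrow{\ L_b\ }(\bs b,\bs A)
\xrightarrow{\ R_A^{-1}\ }(\bs c,\bs A)\\
&\xrightarrow{\ L_c\ }(\bs c,\bs B)
\xrightarrow{\ R_B\ }(\bs a,\bs B)
\xrightarrow{\ L_a^{-1}\ }(\bs a,\bs C).
\end{aligned}
\end{equation}
Call the successive frames $F_0,F_1,\dots,F_6$. Then
\[
F_6=F_0W,\qquad W=R_C\,L_b\,R_A^{-1}L_c\,R_B\,L_a^{-1},
\]
and the walk has returned to the flag where it began. This gives the main
theorem.

\medskip
\noindent\textbf{Theorem 1.} \emph{For all $\eta,\ka_1,\ka_2$, the twelve
elements of any triangle loop satisfy (\ref{basic}) as an identity between
motions of the space, with $P,T,J,I$ the generators of any flag. If $\eta\le0$,
it is also an identity between matrices. If $\eta>0$, the phases matter in
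(\ref{compat}) only modulo $2\pi/\sqrt\eta$, and the matrix identity holds for a
suitable representative of $\Phi_B$.}

\medskip
\noindent\emph{Proof.} Since $F_0$ and $F_0W$ are frames of one flag, Lemma 1
gives $W=\lambda$ with $\lambda^3=1$. The left side of (\ref{basic}) is
$L_a^{-1}WL_a$ for the fiducial flag, and a conjugate of this for any other
flag. So it equals $\lambda$, which is the identity motion. If $\eta\le0$, then
$\lambda=1$. If $\eta>0$, adding $2\pi/\sqrt\eta$ to $\Phi_B$ multiplies
$\lambda$ by a primitive cube root of unity, so we can make $\lambda=1$.
\hfill$\square$

\subsection{Loop excesses and loop equations}

The loop equations follow from the same frames. Define the excesses
\[
\Delta=-A+B+C,\qquad \delta=-a+b+c,
\]
and define $\Delta_\Phi,\delta_\phi$ in the same way from the angular and
lateral phases. By Lemma 2, each of the six motions in (\ref{compat}) is a
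quotient $F_{k+1}F_k^{-1}$. The matrices $R$ commute with one another, as do the
matrices $L$. Therefore
\begin{align*}
\tau_a^{-1}\tau_c\tau_b
&=F_6\,(F_5^{-1}F_4)(F_3^{-1}F_2)(F_1^{-1}F_0)\,F_0^{-1}
 =F_6\,R(-\Delta,-\Delta_\Phi)\,F_0^{-1},\\
\rho_B\rho_A^{-1}\rho_C
&=F_6\,(F_6^{-1}F_5)(F_4^{-1}F_3)(F_2^{-1}F_1)\,F_0^{-1}
 =F_6\,L(-\delta,-\delta_\phi)\,F_0^{-1}.
\end{align*}
We thus recover Theorem 2 of \cite{OS}.

\medskip
\noindent\textbf{Theorem 2.} \emph{A triangle loop satisfies the point and line
loop equations
\[
\tau_a^{-1}\tau_c\tau_b=e^{-\Delta J_C}e^{-\Delta_\Phi I_C},\qquad
\rho_B\rho_A^{-1}\rho_C=e^{-\delta P_a}e^{-\delta_\phi T_a},
\]
and their cyclic companions based at $\bs A,\bs b$ and at $\bs B,\bs c$. Each of
the six equations is equivalent to (\ref{basic}).}

\medskip
\noindent\emph{Proof.} By the formulas above, each left side equals the right
side multiplied on the left by $F_6F_0^{-1}=F_0WF_0^{-1}$. So each equation is
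equivalent to $W=1$. For the companions, start the walk at $(\bs b,\bs A)$ or
$(\bs c,\bs B)$, which replaces $W$ by a conjugate. \hfill$\square$

\section{The conditions for a triangle to be a triangle loop}

From now on we use the compact notation of \cite{OS},
\[
(x_1,x_2,x_3)=(-a,b,c),\qquad (X_1,X_2,X_3)=(-A,B,C),
\]
with the same signs for the phases $\phi_j,\Phi_j$ and with indices modulo $3$.
Put $L_j=L(x_j,\phi_j)$ and $R_j=R(X_j,\Phi_j)$. Then (\ref{basic}) reads
$L_1R_3L_2R_1L_3R_2=1$.

\subsection{Existence of the twelve elements}

A \emph{geodesic triangle} consists of three geodesics of the first kind,
$\gamma_j(t)=E_je^{tP}O$ with $E_j\in G$, and three lengths $x_j$ such that
$\gamma_j(x_j)=\gamma_{j+1}(0)$. Its \emph{corners}
$h_j=e^{-x_jP}E_j^{-1}E_{j+1}$ lie in $H$.

The generator $I$ commutes with $H$, and matrices of the shape $V$ below form a
real algebra. Hence, by (\ref{alg}), every $h\in H$ can be written as
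\[
h=e^{\theta I}\diag(1,V),\qquad
V=\begin{pmatrix}\alpha&-\ka_2\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad
\alpha\bar\alpha+\ka_2\beta\bar\beta=1 .
\]
In the coordinates $(z^1/z^0,z^2/z^0)$, it sends the tangent vector $(1,0)$ of
the fiducial geodesic to $e^{i\theta}(\alpha,\beta)$. We say that $h$ \emph{has
an angle} if these components have a polar form
\[
\alpha=C_{\ka_2}(X)e^{i\sigma},\qquad \beta=S_{\ka_2}(X)e^{i\sigma'},
\qquad X,\sigma,\sigma'\in\R .
\]
For ordinary complex numbers this is always so. With $D=2T-I=\diag(0,-i,i)$, the
polar form is the Euler angle decomposition
$\diag(1,V)=e^{\xi D/2}e^{XJ}e^{\zeta D/2}$, where $\xi=\sigma'-\sigma$ and
$\zeta=-\sigma'-\sigma$. Thus $h$ has an angle exactly when it can be written as
\begin{equation}\label{euler}
h=e^{\xi T}R(X,\Phi)\,e^{\zeta T},
\end{equation}
and then $\Phi=\theta+\sigma$.

\medskip
\noindent\textbf{Proposition 3.} \emph{A geodesic triangle underlies a triangle
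loop if and only if its three corners have an angle. In particular, for $\eta>0$
every geodesic triangle does.}

\medskip
\noindent\emph{Proof.} Write $h_j=e^{\xi_jT}R_{j+2}\,e^{\zeta_{j+1}T}$, which
defines the angles and angular phases. Put $\phi_j=\xi_j+\zeta_j$ and
$K_j=E_je^{-\zeta_jT}$. Since $T$ commutes with $P$ and $e^{tT}$ fixes $O$,
\begin{equation}\label{tele}
\gamma_j(t)=K_je^{tP}O,\qquad K_{j+1}=K_jL_jR_{j+2}.
\end{equation}
Take the side and the vertex produced by each $K_j$. Then (\ref{tele}) and
Lemma 2 give (\ref{compat}).

Conversely, by (\ref{walk}) and Theorem 1, a triangle loop over the given
triangle has frames $K_j$ satisfying (\ref{tele}). The element $K_j^{-1}E_j\in H$
fixes the tangent vector $(1,0)$. So it has $\beta=0$ and $\alpha=e^{-i\theta}$,
and it equals $e^{2\theta T}$. Hence each corner has the form (\ref{euler}).
\hfill$\square$

\medskip
For the elements constructed here even Lemma 1 is unnecessary. Three
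applications of (\ref{tele}) give $K_1=K_1L_1R_3L_2R_1L_3R_2$, which is
(\ref{basic}).

\subsection{The role of the base points}

Suppose that (\ref{compat}) is imposed on the generators only. The walk still
shows that $W$ commutes with $P,T,J,I$. Let $We_0=(v_0,v_1,v_2)$. From $Je_0=0$
we get $v_1=0$ and $\ka_2v_2=0$. The last row of $WP=PW$ gives $\ka_1v_2=0$, and
$WI=IW$ gives $iv_2=0$, hence $\eta v_2=0$. So $We_0$ is a multiple of $e_0$
unless all three labels vanish. The proof of Lemma 1 then applies to $W$, and in
twenty six of the spaces Theorem 1 needs no condition on the points.

In the remaining space $\eta=\ka_1=\ka_2=0$ that condition is needed. Take
\[
a=A=\Phi_A=2,\qquad b=c=B=C=\Phi_B=\Phi_C=1,\qquad \phi_a=\phi_b=\phi_c=0 .
\]
Then $W$ fixes $e_1,e_2$, while $We_0=e_0+2ie_2$. This matrix commutes with
$P,T,J,I$. So the generators produced by the walk satisfy all the compatibility
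conditions, although $W\ne1$ and the path does not close. The assertion in
\cite{OS} that only the identity commutes with the four generators therefore has
two exceptions: this space, and the cube roots of unity for $\eta>0$. Lemma 1
deals with both.

\section{The basic equations of trigonometry}

\subsection{The sine, cosine and dual cosine laws}

Let $N=\diag(1,-1,1)$. The map $Y\mapsto N\bar Y^{-1}N$ reverses products and
fixes every $L$ and $R$. Together with cyclic shifts, it turns (\ref{basic})
into
\[
L_jR_mL_kR_jL_mR_k=1\qquad\text{for every permutation $(j,k,m)$ of $(1,2,3)$.}
\]
Write $c_j,s_j$ for $C_{\ka_1}(x_j),S_{\ka_1}(x_j)$ and $C_j,S_j$ for
$C_{\ka_2}(X_j),S_{\ka_2}(X_j)$. Put $u_j=e^{i\phi_j}$ and $U_j=e^{i\Phi_j}$.
Scalar factors remove the thirds from the exponentials:
\[
\ell_j=e^{i\phi_j/3}L_j=
\begin{pmatrix}c_j&-\ka_1s_j&0\\ s_j&c_j&0\\0&0&u_j\end{pmatrix},\quad
r_j=e^{-i\Phi_j/3}R_j=
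\begin{pmatrix}\bar U_j&0&0\\0&C_j&-\ka_2S_j\\0&S_j&C_j\end{pmatrix}.
\]
The identity becomes $\ell_kr_j\ell_m=\mu\,r_m^{-1}\ell_j^{-1}r_k^{-1}$, with
$\mu=e^{i(\delta_\phi-\Delta_\Phi)/3}$. Its entries on and below the diagonal are
\begin{align*}
S_js_mu_k&=\mu\,s_jS_mU_k,\\
c_kc_m\bar U_j-\ka_1s_ks_mC_j&=\mu\,c_jU_kU_m,\\
C_ju_ku_m&=\mu\,(C_kC_m\bar u_j-\ka_2S_kS_mc_j),\\
s_kc_m\bar U_j+c_ks_mC_j&=-\mu\,s_jC_mU_k,\\
S_jc_mu_k&=-\mu\,(S_kC_m\bar u_j+C_kS_mc_j),\\
c_kc_mC_j-\ka_1s_ks_m\bar U_j&=\mu\,(C_kC_mc_j-\ka_2S_kS_m\bar u_j).
\end{align*}

These hold for every triangle loop. Suppose now, as usual, that the labelled
sines of $a,b,c,A,B,C$ are positive. The first equation says that the unimodular
number $\bar\mu u_k\bar U_k$ is real and positive, so it equals $1$. This gives
the sine law and the law of phases,
\[
\frac{s_1}{S_1}=\frac{s_2}{S_2}=\frac{s_3}{S_3},\qquad
u_1\bar U_1=u_2\bar U_2=u_3\bar U_3=\mu .
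\]
Put $\Omega=(\delta_\phi+2\Delta_\Phi)/3$ and
$\omega=(2\delta_\phi+\Delta_\Phi)/3$, so that $e^{i\Omega}=u_jU_kU_m$ and
$e^{i\omega}=U_ju_ku_m$. Eliminating $\mu$ from the other five equations, we find
\begin{align*}
c_je^{i\Omega}&=c_kc_m-\ka_1s_ks_mC_jU_j,\\
C_je^{i\omega}&=C_kC_m-\ka_2S_kS_mc_ju_j,\\
s_jC_mu_k&=-s_kc_m\bar U_j-c_ks_mC_j,\\
S_jc_mU_k&=-S_kC_m\bar u_j-C_kS_mc_j,\\
c_kc_mC_jU_j-\ka_1s_ks_m&=C_kC_mc_ju_j-\ka_2S_kS_m .
\end{align*}
The first two are the cosine and dual cosine laws. Altogether we have the
complete set of equations of \cite[Section 6.2]{OS}.

\subsection{The number of independent equations}

Regard $W$ as a map from $\R^{12}$ to the eight-dimensional group $G$. At a
solution of $W=1$, with $F_0=1$, the image of its differential is spanned by the
twelve generators of the triangle. Assume that
$S_{\ka_1}(2a)S_{\ka_1}(2b)S_{\ka_2}(2C)\ne0$.

In the coordinates of (\ref{alg}), the generators $T,I,P,J$ span the diagonal
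and the real parts of $p$ and $w$. The generators $I_B$ and $T_b$ have $q=0$,
and their pairs $(p,w)$ are
\[
\bigl(-\tfrac i2S_{\ka_1}(2a),\,0\bigr)\qquad\text{and}\qquad
\bigl(0,\,-\tfrac i2S_{\ka_2}(2C)\bigr).
\]
So these six span the subspace $q=0$. The generators $P_b$ and $I_A$ have
$q=S_3U_3$ and $q=-is_2c_2S_3U_3$, which form a real basis of $\Ce$. The rank is
therefore eight.

Near such a triangle, in any of the spaces, (\ref{basic}) thus imposes eight
independent real equations and leaves four free parameters. Adjoining the
symplectic area and coarea, each with its defining equation, gives the count of
ten equations among fourteen quantities in \cite[Theorem 3]{OS}. We do not
revisit the particular sets of ten listed there.

\section{Overview and concluding remarks}

The proof of Theorem 1 rests on two facts. A complete translation keeps the side
of a flag and a complete rotation keeps its vertex, which makes the walk
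(\ref{walk}) possible. The vectors $e_0$, $Pe_0$, $JPe_0$ form a basis, which
makes the walk close. Neither fact involves the labels, and this explains why
the identity has the same form in all twenty seven spaces.

The number of sides plays no role either, so a polygonal loop with $n$ sides
satisfies the corresponding identity with $n$ complete translations and $n$
complete rotations. If $T$ and $I$ are omitted and the matrices are real, the
same two lemmas prove the identity of \cite{HOS} for the nine real
Cayley--Klein planes.

\end{document}
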